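# Prime and Cohen–Macaulay polyominoes, and the switching rook polynomial

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give necessary and sufficient counting conditions for the ideal of inner 2-minors of an arbitrary collection of cells to be prime, and to be Cohen–Macaulay. We prove the conjecture of Qureshi, Rinaldo and Romeo that the h-polynomial of a simple polyomino is its switching rook polynomial. We disprove its extension to polyominoes with holes, disprove the zig-zag walk conjecture, and exhibit a polyomino ideal that is not radical.

## 1. Introduction

Let K be any field. The *cell* (a,b), for a,b ∈ ℤ, is the square [a,a+1]×[b,b+1]. Let P be a finite collection of cells with vertex set V = V(P). An *inner interval* is a rectangle [a,a′]×[b,b′] that is a union of cells of P. Its *minor* is $x_{ab}x_{a'b'}-x_{ab'}x_{a'b}$. These minors generate Qureshi's ideal $I_P\subset K[x_v:v\in V]$ [Q]. The quotient K[P] has Hilbert series $h_P(t)/(1-t)^{\dim K[P]}$.

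The collection P is a *polyomino* if it is edge-connected, *simple* if the cells outside P are edge-connected, and *thin* if it contains no 2×2 square. Its *rows* and *columns* are its maximal horizontal and vertical runs of cells.

A *rook placement* is a set of cells of P with at most one in each row and column. A *switch* moves two rooks in opposite corner cells of an inner interval to the other two corner cells. The *rook polynomial* $r_P(t)$ counts placements by size, and the *switching rook polynomial* $\tilde r_P(t)$ counts them up to switches. Their common degree is the *rook number*.

### Previous results

See [NQ] for a survey.

*Primality.* Simple polyominoes have prime ideals [HS, QSS]. So do simple collections that are *weakly connected*, that is, connected through vertices [CNU, Theorem 3.3]. Mascia, Rinaldo and Romeo conjectured that a polyomino is prime if and only if it has no zig-zag walk [MRR, Conjecture 4.6]. They proved necessity and checked sufficiency up to 14 cells. The conjecture holds for several families, including closed paths [CN] and their dilations [Dil].

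*Cohen–Macaulayness.* This was known for special families, such as simple polyominoes [HS] and closed paths [CJN]. In general ht $I_P\le|P|$, with equality if $I_P$ is unmixed [HHM].

*Hilbert series.* Qureshi, Rinaldo and Romeo conjectured that $h_P=\tilde r_P$ for simple polyominoes [QRR, Conjecture 3.2]. The conjecture was extended to all polyominoes in [JN] and to all collections in [NQR1]. Rinaldo and Romeo conjectured that a polyomino is thin if and only if $h_P=r_P$ [RR].

The equality $h_P=\tilde r_P$ was known for simple thin [RR], parallelogram [QRR], frame [JN], grid [DN2] and closed path [CJN] polyominoes, and for certain convex collections [NQR1]. Most recently, Wang and Guo [WG] proved it when the minors form a Gröbner basis for one of two specific lexicographic orders.

### New results

Call A ⊂ V *admissible* if S = V∖A contains all four corners of an inner interval whenever it contains two opposite ones. Equivalently, S meets every maximal inner interval in a product set. A *residual cell* of A is an inner interval that meets S in exactly its four corners. Put

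$$\mu(A)=|A|+\#\{\text{residual cells of }A\}.$$

Thus μ(∅) = |P|.

**Theorem A.** *Let P be any collection of cells.*

1. *The following are equivalent: (a) μ(A) ≥ |P| for every admissible A; (b) ht $I_P=|P|$; (c) $I_P$ is unmixed; (d) K[P] is Cohen–Macaulay.*
2. *$I_P$ is prime if and only if μ(A) > |P| for every nonempty admissible A.*

*In particular, prime implies Cohen–Macaulay, and neither property depends on K.*

Let P° be the set of cells (a,b) such that [a,a+2]×[b,b+2] is an inner interval of P. We set K[∅] = K.

**Theorem B.**

1. *If K[P] and K[P°] are Cohen–Macaulay, then $h_P=\tilde r_P$ and reg K[P] is the rook number.*
2. *This hypothesis holds for every simple P. Hence the Qureshi–Rinaldo–Romeo conjecture is true.*
3. *$h_P=r_P$ if and only if P is thin and K[P] is Cohen–Macaulay.*

A graded Cohen–Macaulay domain is Gorenstein exactly when its h-polynomial is palindromic [St]. Also, $\tilde r_P$ is palindromic exactly when P is *domino-stable*, an explicit condition on its maximal rectangles [NQR2]. So Theorem B shows that **a simple polyomino is Gorenstein if and only if it is domino-stable.**

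**Theorem C.** *Over every field:*

1. *There is a thin polyomino with 15 cells that is not Cohen–Macaulay and has $h_P\ne r_P=\tilde r_P$.*
2. *There is a thin polyomino with 29 cells that has no zig-zag walk and is not prime.*
3. *There is a polyomino whose ideal is not radical.*

Part 1 disproves the above conjectures of [RR], [JN] and [NQR1], and part 2 disproves that of [MRR]. I know of no earlier example as in part 3. I do not know whether the hypothesis on P° in Theorem B(1) can be dropped.

### Method

Our method has a parallel in the work of Dinu and Navarra [DN] on ideals of Kőnig type. They study a closed path through a complete intersection of exactly |P| minors. For rectangular closed paths, they index its minimal primes by admissible sets for which the vanishing variables and the surviving binomials number |P| in total.

Their choice of minors is impossible when |V| < 2|P|. We pass to a larger toric ring, in which every K[P] is cut out by as many quadratic binomials as its expected codimension. The count μ, which resembles theirs, then decides whether the Koszul complex is exact.

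We also use standard ideas on toric quiver varieties [AH], Kempf's collapsing method [We], and the vertex-by-vertex counting of flows [BV].

## 2. The height

We stratify by supports, as in [ES].

**Lemma 1.** *Over $\bar K$, the set of vanishing coordinates of any zero of $I_P$ is admissible. The zeros with a given admissible vanishing set A form a torus of dimension |V| − μ(A). Hence*

$$\operatorname{ht} I_P=\min_A\mu(A).$$

*Inverting all the variables in K[P] gives a Laurent polynomial ring in |V| − |P| variables.*

*Proof.* The first claim is immediate. Fix an admissible A and let S = V∖A. The stratum is defined in $(\bar K^*)^S$ by the minors of the inner intervals R with all four corners in S, since the other minors vanish identically.

As R∩S is a product set, R is tiled by residual cells. On the torus, their equations imply the equation of R.

A residual cell is determined by its lower left corner v, because its two adjacent corners are the first points of S above v and to the right of v. Its equation expresses $x_v$ as a Laurent monomial in variables with lexicographically larger indices. So each residual cell eliminates exactly one variable. For A = ∅, the same elimination over K gives the last claim. ∎

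## 3. A Koszul complex

A *figure* X ⊂ ℝ² is a finite union of lattice points, unit lattice edges and cells. Let K[X] be the polynomial ring on its lattice points, modulo the minors of the lattice rectangles in X. This is a polynomial extension of the coordinate ring of the collection of cells of X. Put

$$\delta(X)=\#\{\text{lattice points of }X\}-\#\{\text{cells of }X\}.$$

### Strips

For integers i ≤ j, let $X_{ij}=\{a\in\mathbb R:\{a\}\times[i,j]\subset X\}$. A *strip* of *height* j−i is a set E = J×[i,j], where J is a connected component of $X_{ij}$, possibly a point. Let 𝓔 be the set of strips of positive height.

For E = J×[i,j] in 𝓔, let E⁻ be the strip with vertical range [i,j−1] that contains J×[i,j−1]. Define E⁺ in the same way with [i+1,j]. If E has height at least 2, put E⁰ = (E⁻)⁺ = (E⁺)⁻.

A *post* is a maximal segment {a}×[i,j] ⊂ X, and a *column* is a maximal set of the form [a,a+1]×[i,j] ⊂ X. Here a ∈ ℤ and i ≤ j. Each post or column p lies in a unique strip E(p) with the same vertical range. For E ∈ 𝓔, define:

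- s(E), the number of posts p with E(p) = E;
- m(E), the number of columns q with E(q) = E;
- f(E), the number of strips F with F⁻ = E or F⁺ = E;
- g(E), the number of strips F with F⁰ = E.

**Lemma 2.** *s(E) + f(E) − g(E) = 1 + m(E).*

*Proof.* Write E = J×[i,j], and regard J as a path graph on its integer points. Let $J'=J\cap X_{i,j+1}$ and $J''=J\cap X_{i-1,j}$. Together these subgraphs have f(E) components, and $J'\cap J''=J\cap X_{i-1,j+1}$ has g(E) components. So J′∪J″ has Euler characteristic f(E) − g(E).

The vertices and edges of J outside J′∪J″ correspond to the s(E) posts and the m(E) columns. Since J has Euler characteristic 1, the identity follows. ∎

Let D = #posts + |𝓔|, and let k be the number of strips of height at least 2. Each post has one more lattice point than it has edges. Each strip of height 1 has one more vertical edge than it has cells. Hence

$$D-k=\#\text{posts}+\#\{\text{strips of height }1\}=\delta(X).\tag{1}$$

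### The quiver

Form an acyclic quiver whose vertices are the posts and the strips, with arrows

$$\sigma_p:p\to E(p),\qquad \alpha_E:E\to E^-,\qquad \beta_E:E\to E^+\qquad(E\in\mathcal E).$$

Its sinks are the strips of height 0. Let B be the polynomial ring on the arrows. We regard a monomial as an integral flow, and grade B by $\mathbb Z^{\mathcal E}$, where the E-component of the degree is outflow minus inflow at E.

A *route* is a directed path from a post to a sink. Every monomial of degree 0 is a product of routes. Every arrow lies on a route, and the |𝓔| conservation equations are independent. Hence $B_0$ has dimension #arrows − |𝓔| = D.

For each of the k strips of height at least 2, put

$$\rho_E=\alpha_E\beta_{E^-}-\beta_E\alpha_{E^+}.$$

This is homogeneous, with the degree that an arrow E → E⁰ would have.

**Proposition 3.** *$K[X]\cong (B/(\rho))_0$.*

*Proof.* Label a route by the point (a,b) if it starts at a post with abscissa a and ends at a sink with ordinate b. The label lies in every strip that the route visits.

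The routes from a post of length n correspond to the words of length n in α and β, and the label records the number of β's. Thus every lattice point of X is a label. Routes with the same label are equal modulo (ρ), since these relations transpose adjacent letters. Send $x_v$ to the class of any route labelled v.

Suppose two routes labelled (a,b) and (a′,b′) visit a common strip. Exchanging their tails there preserves their product and changes the labels to (a,b′) and (a′,b). All four points lie in that strip, so the resulting relation is trivial or is the minor of a rectangle in X. Conversely, the minor of any rectangle in X arises in this way, from the strip that contains it and has the same vertical range. We obtain a surjection $K[X]\to(B/(\rho))_0$.

To invert it, we show that any two factorizations of a monomial into routes are connected by tail exchanges. Fix a route γ in the first. In the second, choose γ′ sharing the longest initial segment with γ. If γ′ ≠ γ, the next arrow of γ lies on another route of the second factorization. Exchanging tails with that route lengthens the shared segment. Eventually γ occurs in both factorizations, and we cancel it and use induction.

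So sending each route to the variable of its label defines a homomorphism $B_0\to K[X]$. The space $(\rho)_0$ is spanned by the elements $M\rho_E$ of degree 0 with M a monomial. By flow conservation, $M\alpha_E\beta_{E^-}$ has a factorization in which one route contains $\alpha_E\beta_{E^-}$. Replacing these two arrows by $\beta_E\alpha_{E^+}$ preserves its label. Hence the homomorphism kills $(\rho)_0$ and gives the inverse. ∎

Give each route degree 1, and fix a graded Noether normalization $N\subset B_0$. It is a polynomial ring in D variables.

**Lemma 4.** *If $-1\le\lambda_E\le s(E)+f(E)-1$ for all E ∈ 𝓔, then $B_\lambda$ is a finitely generated free N-module.*

*Proof.* We build a tower Y of ℙ¹-bundles. Start from a point, with $L_H=\mathcal O$ for each sink H. For each E ∈ 𝓔, in order of increasing height, pass to $\operatorname{Proj}\operatorname{Sym}(L_{E^-}\oplus L_{E^+})$ and put $L_E=\mathcal O(1)$. Write $L^\lambda=\bigotimes_E L_E^{\lambda_E}$.

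Push forward down the tower, one step at a time. At the step E, the sheaf $L_E^n$ has direct image

$$\bigoplus_{a+b=n,\ a,b\ge0}\alpha_E^a\beta_E^b\;L_{E^-}^a\otimes L_{E^+}^b,$$

and it has no higher direct image if n ≥ −1. The remaining exponents can only increase. Therefore $H^0(Y,L^\lambda)=K[\alpha,\beta]_\lambda$, and the higher cohomology vanishes if all $\lambda_E\ge-1$.

Let $Z=\operatorname{Spec}_Y\operatorname{Sym}\big(\bigoplus_pL_{E(p)}\big)$, where p runs over the posts. This is a smooth variety of dimension D. Expanding the symmetric algebra gives $H^0(Z,L^\lambda)=B_\lambda$, and

$$H^i(Z,L^\lambda)=0\quad\text{for } i>0,\text{ if all }\lambda_E\ge-1.\tag{2}$$

Each $L_E$ is generated by the sections given by the paths from E to the sinks. So Z is a closed subscheme of $Y\times\operatorname{Spec}B_0$, and Z → Spec N is projective. In particular, $B_\lambda$ is finite over N.

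The canonical bundle of Z is

$$\omega_Z=\bigotimes_{E\in\mathcal E}\big(L_E^{-2}\otimes L_{E^-}\otimes L_{E^+}\big)\otimes\bigotimes_pL_{E(p)}=L^\kappa,\qquad \kappa_E=s(E)+f(E)-2.$$

Both Z and Spec N are smooth of dimension D. Duality for projective morphisms [Ha, III.11] therefore gives

$$R\operatorname{Hom}_N\big(R\Gamma(Z,L^\lambda),N\big)\cong R\Gamma(Z,L^{\kappa-\lambda}).$$

By hypothesis, (2) applies to both λ and κ−λ. Thus $\operatorname{Ext}^i_N(B_\lambda,N)=0$ for i > 0, and the graded module $B_\lambda$ is free. ∎

Let C(X) be the degree 0 part of the Koszul complex over B on the k elements $\rho_E$. It has length at most k, and $H_0(C(X))=K[X]$ by Proposition 3.

**Proposition 5.** *If dim K[X] = δ(X), then C(X) is acyclic and K[X] is Cohen–Macaulay.*

*Proof.* The summand of C(X) indexed by a set U of strips is $B_\lambda$, where

$$\lambda_E=\#\{F\in U:F^0=E\}-\mathbf 1_{E\in U}.$$

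By Lemma 2, $-1\le\lambda_E\le g(E)\le s(E)+f(E)-1$. So Lemma 4 shows that C(X) is a complex of finite free N-modules.

Its homology modules are K[X]-modules, so by (1) they have dimension at most D−k. Hence C(X) becomes exact after localizing at any prime of N of depth less than k. By the Peskine–Szpiro acyclicity lemma [BH, §1.4], a finite free complex of length at most k with this property is acyclic. Thus $\operatorname{pd}_NK[X]\le k$, and depth K[X] ≥ D−k = dim K[X]. ∎

## 4. Proof of Theorem A

(1) Lemma 1 gives (a)⇔(b). Proposition 5, applied to the union of the cells of P, gives (b)⇒(d). The implication (d)⇒(c) is standard. By the last claim of Lemma 1, $I_P$ has a minimal prime of height |P|, which gives (c)⇒(b).

(2) By Lemma 1, the strict inequalities say exactly that

$$\dim K[P]/(x_v)<|V|-|P|\quad\text{for every }v\in V.\tag{3}$$

If K[P] is a domain, it has dimension |V|−|P| by Lemma 1, and (3) follows.

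Conversely, assume the strict inequalities. By part 1, K[P] is Cohen–Macaulay of dimension |V|−|P|, so all its associated primes have that dimension. By (3), none of them contains a variable. Hence K[P] embeds in the Laurent polynomial ring of Lemma 1 and is a domain. ∎

## 5. Proof of Theorem B

### The Euler characteristic of C(X)

Introduce a variable $t_p$ for each post and a variable $z_E$ for each strip. Give $x_v$ the multidegree $t_pz_H$, where p is the post and H is the sink containing v.

For E ∈ 𝓔, abbreviate $z_\pm=z_{E^\pm}$ and $z_0=z_{E^0}$, with $z_0=0$ if E has height 1. Define an operator $T_E$, linear over all the other variables, by

$$T_E(z_E^n)=\sum_{a+b=n}z_-^az_+^b-z_0\sum_{a+b=n-1}z_-^az_+^b\qquad(a,b\ge0).$$

Equivalently,

$$T_E\varphi=\frac{(z_--z_0)\varphi(z_-)-(z_+-z_0)\varphi(z_+)}{z_--z_+}.\tag{4}$$

Let $T_X$ apply all the $T_E$ in order of decreasing height. If dim K[X] = δ(X), then the multigraded Hilbert series is

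$$\operatorname{Hilb}K[X]=T_X\prod_p\frac1{1-t_pz_{E(p)}}.\tag{5}$$

To see this, regard the Koszul generator of $\rho_E$ as an extra arrow E → E⁰, which may be used at most once and carries the sign −1. A basis of C(X) then consists of the flows that are conserved at every E ∈ 𝓔. The differential preserves the amounts leaving each post and entering each sink.

On the right of (5), the exponent of $z_E$ records the flow that has reached E, and $T_E$ lists the signed ways to send it on. So the right side is the Euler characteristic of C(X), and Proposition 5 gives (5).

### Proof of part 1

Let X be the union of the cells of P. Its strips of height 1 are the rows of P, and its columns are those of P. By Theorem A, formula (5) applies. Put $t_p=t$ for all posts and $z_H=1$ for all sinks to obtain the ordinary Hilbert series.

**Step 1: a change of variables.** In ℤ[z][[t]], put

$$w_E=1+y_E=\frac{1-t}{1-tz_E}.$$

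Each $w_E$ is a unit. For a sink H we have $w_H=1$ and $y_H=0$. For any two strips,

$$z_E-z_F=\frac{1-t}{t}\cdot\frac{y_E-y_F}{w_Ew_F}.$$

Let E have height at least 2, and let $T_E^y$ be the operator (4) written in the variables y. Substituting the last identity into (4) gives, for every polynomial ψ in the y's,

$$T_E(w_E\,\psi)=\frac{w_{E^-}w_{E^+}}{w_{E^0}}\;T^y_E\psi.\tag{6}$$

The product in (5) equals

$$(1-t)^{-\#\text{posts}}\prod_{E\in\mathcal E}w_E^{\,s(E)-m(E)}\cdot\prod_{\text{columns }q}(1+y_{E(q)}).$$

Apply the operators in order, taking the last product as the initial ψ. When the turn of E comes, the earlier uses of (6) have changed the exponent of the separate factor $w_E$ to s(E) − m(E) + f(E) − g(E). By Lemma 2 this is 1, so (6) applies again.

After all strips of height at least 2 have been treated, we are left with

$$(1-t)^{-\#\text{posts}}\Big(\prod_{\text{rows }E}w_E\Big)\,G(y).$$

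Here G is the polynomial in the row variables obtained by applying the operators $T^y_E$ to $\prod_q(1+y_{E(q)})$.

For a row E, the operator $T_E$ sends $z_E^n$ to n+1. So it sends φ to the derivative of $z_E\varphi$ at $z_E=1$. At that point $w_E=1$ and $dw_E/dz_E=t/(1-t)$. Hence

$$T_E\big(w_E\,\psi(y_E)\big)=\frac{\psi(0)+t\,\psi'(0)}{1-t}.$$

By (1), the total power of 1−t in the denominator is δ(X) = dim K[P]. Therefore

$$h_P(t)=\sum_{R\subset\{\text{rows}\}}t^{|R|}\cdot\Big(\text{coefficient of }\prod_{E\in R}y_E\text{ in }G\Big).\tag{7}$$

**Step 2: the meaning of G.** Consider the figure

$$X^\circ=\{\xi\in\mathbb R^2:\xi+[0,1]^2\subset X\}.$$

Its lattice points correspond to the cells of P, and its cells form P°. Its strips are the sets [a,a′−1]×[i,j−1], where [a,a′]×[i,j] is a strip of X with a < a′ and i < j. This correspondence respects the operations E ↦ E^±. The posts of X° correspond to the columns of P, and its sinks to the rows of P.

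Strips of width zero never occur in the computation of G. Also $y_{E^0}=0$ when E has height 2. So the operators that produce G are exactly those of $T_{X^\circ}$.

Since K[P°] is Cohen–Macaulay, Theorem A gives dim K[X°] = δ(X°). Thus (5) applies to X°:

$$\operatorname{Hilb}K[X^\circ]=T_{X^\circ}\prod_{\text{columns }q}\frac1{1-t_qy_{E(q)}}.$$

Keeping the terms that are squarefree in the $t_q$ and setting $t_q=1$ gives G. So (7) is the Hilbert series of the part of K[X°] whose multidegrees are squarefree in both the columns and the rows.

The monomials of these multidegrees are the rook placements on P. The relations among them are spanned by the differences of placements related by a switch. The switching classes therefore form a basis, and $h_P=\tilde r_P$.

Finally, the regularity of a standard graded Cohen–Macaulay algebra is the degree of its h-polynomial. ∎

### Proof of part 2

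Each weakly connected component Q of a simple collection is simple. Indeed, from a cell of any other component, walking east leaves the collection without meeting Q.

By [CNU, Theorem 3.3], $I_Q$ is therefore prime, so it has height |Q| by Theorem A. Different components use disjoint variables, so their heights add. By Theorem A, every simple collection is Cohen–Macaulay.

It remains to see that P° is simple when P is. If O is the set of cells outside P, then the set of cells outside P° is O + {0,−1}². This is edge-connected whenever O is. ∎

### Proof of part 3

If P is thin, then P° is empty and there are no switches. So if K[P] is also Cohen–Macaulay, part 1 gives $h_P=r_P$.

Conversely, suppose $h_P=r_P$, and let n = |P|. Comparing linear coefficients gives ht $I_P=n$, so K[P] is Cohen–Macaulay. The minors are linearly independent, so the quadratic coefficient of $h_P$ is $\binom{n+1}2$ minus the number of inner intervals.

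The inner intervals of width or height 1 correspond to the n cells and the attacking pairs of cells. Hence the quadratic coefficient of $r_P-h_P$ is the number of inner intervals with both sides at least 2. This number is zero, so P is thin. ∎

## 6. Proof of Theorem C

In the pictures, `#` marks a cell, and the bottom left position is (0,0).

### 6.1. A polyomino that is not Cohen–Macaulay

```
. . # # .
. # # . #
# # . # #
# . # # .
# # # . .
```

This thin polyomino has 15 cells. Let A = {2,3,4}² and S = V∖A. Both P and A are symmetric under (a,b) ↦ (b,a). Up to this symmetry, the maximal inner intervals are as follows.

| Interval | Intersection with S |
|---|---|
| [0,3]×[0,1] | all lattice points |
| [2,4]×[1,2] | bottom side |
| [0,2]×[2,3] | {0,1}×{2,3} |
| [3,5]×[2,3] | right side |
| [1,3]×[3,4] | left side |
| [2,4]×[4,5] | top side |

So A is admissible. Its residual cells are (0,0), (1,0), (2,0), (0,1) and (0,2), which gives μ(A) = 9 + 5 = 14.

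By Theorem A, K[P] is neither Cohen–Macaulay nor unmixed. The linear coefficient of $h_P$ is ht $I_P\le14$, while that of $r_P=\tilde r_P$ is 15. ∎

*Remark.* This also refutes the conjecture ht $I_P=|P|$ of [DN]. The ten cells that meet A already form a collection whose ideal lies in the ideal generated by nine variables. That collection is an exception to the computer verification through ten cells reported in [NQR1].

### 6.2. A non-prime polyomino with no zig-zag walk

A *zig-zag walk* [MRR] is a cyclic sequence of distinct inner intervals $I_1,\dots,I_\ell$ with the following properties.

- $I_i\cap I_{i+1}=\{v_{i+1}\}$, where $v_i$ and $v_{i+1}$ are adjacent corners of $I_i$.
- If $z_i$ denotes the corner of $I_i$ opposite to $v_i$, then for i ≠ j no inner interval contains both $z_i$ and $z_j$.

Consider the following thin polyomino with 29 cells, and its column Γ = [3,4]×[0,5].

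```
. # # # . # # # .
# # . # # # . # #
# . . # . . . . #
# # . # # # . # #
. # # # . # # # .
```

**It is not prime.** Let A consist of the 20 lattice points on the boundary of [1,8]×[1,4], together with the four points {2,7}×{2,3}. Then S = V∖A meets

- Γ in {3,4}×{0,2,3,5};
- [5,6]×[0,2] and [5,6]×[3,5] in their four corners;
- every other maximal inner interval in the lattice points of one side.

So A is admissible and μ(A) = 24 + 3 + 2 = 29. By Theorem A, $I_P$ is not prime.

**It has no zig-zag walk.** Suppose that it has one, and call the side $[v_i,v_{i+1}]$ of $I_i$ the i-th *step*. The intervals $I_i$ and $I_{i+1}$ lie in opposite quadrants at $v_{i+1}$. So the steps form a closed walk along edges of P that never reverses direction, and each $v_i$ lies on two diagonally opposite cells.

The vertices that lie on two diagonally opposite cells are

$$\{1,\dots,8\}\times\{1,4\}\quad\text{and}\quad\{1,4,8\}\times\{2,3\}.$$

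The segments [2,3]×{b} and [6,7]×{b} for b = 2,3 are not edges of P. Neither are the segments {a}×[2,3] for a = 2,5,6,7. So the walk stays on the ladder with rails [1,8]×{1,4} and rungs {1,3,4,8}×[1,4]. It fully crosses each rung that it enters.

Two kinds of step force $z_i\in\Gamma$.

- **(a)** A horizontal step ending at abscissa 3 or 4. Here $z_i$ has the same abscissa as $v_{i+1}$.
- **(b)** A step covering {3}×[2,3] or {4}×[2,3]. Here $I_i\subset\Gamma$, because the cells (2,2) and (4,2) are missing.

If the walk crosses rung 3 or rung 4, it has a step of type (b), and the last horizontal step before that one has type (a).

Otherwise the walk goes around the boundary of [1,8]×[1,4]. No inner interval has a side containing [2,5]×{1}, because the cells (4,0) and (2,1) are missing. So the lower rail carries a step of type (a). By symmetry, so does the upper rail.

In both cases Γ contains $z_i$ and $z_j$ for some i ≠ j, a contradiction. ∎

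### 6.3. A polyomino ideal that is not radical

Let Q be the collection of 15 cells on the left. The array on the right assigns an element of K[e]/(e²) to each vertex of Q. A dash marks a lattice point that is not a vertex.

```
               - 1 1 1 -
. # # .        1 e e e 1
# . . #        1 e 1 e 1
# . # .        1 e e 0 1
. # . #        - 1 1 0 1
. # . #        0 0 0 0 1
# . # #        1 0 0 0 1
. # # .        - 1 1 1 -
```

The minor of the cell (2,4) takes the value e² = 0. In each of the other nine maximal inner intervals, all rows of the array are multiples of a single row. So the array defines a homomorphism θ: K[Q] → K[e]/(e²).

Localize K[Q] at the maximal ideal $\theta^{-1}((e))$. The variables with value 1 become units. If the two corners on one side of an inner interval are units, then the other two differ by a unit factor, which we write as ∼. This gives

$$x_{11}\sim x_{21}\sim x_{22}\sim x_{12},\qquad x_{11}\sim x_{31}\sim x_{34},\qquad x_{24}\sim x_{14}\sim x_{16}\sim x_{36}\sim x_{35}.$$

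In the relation $x_{01}x_{12}=x_{02}x_{11}$, the element $x_{01}$ is a unit and $x_{02}$ lies in the maximal ideal. Since $x_{12}\sim x_{11}$, it follows that $x_{11}=0$, and hence $x_{34}=0$. Then

$$x_{24}^2\sim x_{24}x_{35}=x_{25}x_{34}=0.$$

But θ extends to the localization, and $\theta(x_{24})=e\ne0$. So K[Q] is not reduced.

To obtain a polyomino, start with the rectangle [0,8]×[0,14]. Delete the cell (2a,2b) for each of the 13 cells (a,b) of [0,4]×[0,7] that are not in Q. The result P has 99 cells. It is edge-connected, because every cell with an odd coordinate remains.

The rule $x_v\mapsto x_{2v}$ defines a homomorphism K[Q] → K[P]. It has a left inverse, which sends $x_{2v}$ to $x_v$ for v ∈ V(Q) and all other variables to 0. Indeed, an inner interval of P with two opposite corners in 2V(Q) is the double of an inner interval of Q. For any other inner interval, both terms of the minor are sent to 0.

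Thus K[Q] embeds in K[P], and $I_P$ is not radical. ∎
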